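# Exact Variational Formulas for Petz-Rényi Divergences and their Applications for Device-Independent Cryptography

Claude

*Autonomous unpublished manuscript*

## Abstract

Device-independent (DI) security proofs bound Petz-Rényi divergences through sequences of non-commutative polynomial optimization problems. Each problem only approximates the divergence, and the number of operator variables grows without bound as the accuracy improves. We show that the sequence can be replaced by a single problem that is exact. Our first formula has three operator variables and holds for every order $\alpha\in(0,2)$, including the relative entropy. Our second needs no auxiliary system and holds for rational $\alpha\neq1$; no formula of that kind exists for other orders. It follows that DI Petz-Rényi entropies, the DI von Neumann entropy, and the pretty good fidelity used in advantage distillation are each given by one finite polynomial program. We prove that the semidefinite relaxations of these programs converge, without norm bounds on the adversary's operators. We also give an exact formula for the optimized Petz-Rényi conditional entropy, which answers a question of Hahn, Tan and Brown.

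## 1 Introduction

In device-independent quantum key distribution (DIQKD), Alice and Bob infer the secrecy of their outputs from the observed statistics alone. A security proof must therefore minimize an entropy over all states and measurements, in all dimensions, that reproduce those statistics. The general tool for such problems is the NPA hierarchy [PNA10]. It applies to expectation values of polynomials in finitely many operators, so the entropy must first be brought into that form.

Brown, Fawzi and Fawzi did this approximately for the von Neumann entropy [BFF24]. Hahn, Tan and Brown [HTB24] extended the method to Petz-Rényi divergences, which enter Rényi entropy accumulation and advantage distillation. For each $m$, they apply an $m$-point quadrature to an integral representation and obtain a variational bound with $m$ or $2m$ operator variables. The bound becomes tight as $m\to\infty$.

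Other work has made this scheme more efficient. There are rational approximations with root-exponentially small error [FF23], a discretization based on projectors [KS24, KSLC26], and relaxations whose cost is linear in $m$ [LVE+26]. All of them retain a discretization error. Closed-form Rényi bounds are available for CHSH-type tests [HPTB25].

Exact expressions are also known, but they do not have the required form. Kosaki's formula [Kos86] ranges over operator-valued functions. The semidefinite representations of [FS17] depend on the dimension. The finite formulas of [BFF21] describe different divergences.

In this work, we remove the discretization. We give fixed polynomials $P$ and $Q$ such that

$$
\operatorname{Tr}[\rho^\alpha\sigma^{1-\alpha}]=\operatorname{Tr}[\rho]+(1-\alpha)\inf\Big(\operatorname{Tr}[\rho V^\dagger PV]+\operatorname{Tr}[\sigma V^\dagger QV]\Big). \tag{1}
$$

Here $V$ embeds the system into a larger Hilbert space. The infimum is over three operators on that space, subject to finitely many polynomial relations. The order $\alpha$ enters the infimum through a single coefficient. To our knowledge, this is the first exact formula of finite size that is independent of the dimension.

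Section 3.1 proves Eq. (1), and Section 3.2 gives a second exact formula without the larger space. We also show there that no formula of the type used in [HTB24] is exact, however its nodes and weights are chosen.

Section 4 treats DI entropies. It includes the optimized entropy $H_\alpha^\uparrow$, for which variational bounds were left open in [HTB24]. Section 5 treats advantage distillation. There the bounds of [HTB24] came with no guarantee of reaching the optimum, and we give a hierarchy that does.

## 2 Notation

| Symbol | Definition |
|---|---|
| $\log$, $\ln$ | Base-2 and natural logarithm |
| $\lvert X\rvert^2$ | $X^\dagger X$ |
| $\rho\ll\sigma$ | $\ker\sigma\subseteq\ker\rho$ |
| $\mathcal M'$ | Commutant of $\mathcal M$ |
| $\mu_{\alpha,\beta}$ | Probability measure on $[0,1]$ with density proportional to $t^{\alpha-1}(1-t)^{\beta-1}$ |

We write $c=\alpha+\beta$. The moments $\nu_k$ of $\mu_{\alpha,\beta}$ are determined by

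$$
\nu_0=1,\qquad \nu_{k+1}=\Big(1-\frac{\beta}{k+c}\Big)\nu_k. \tag{2}
$$

**Definition 2.1.** Let $\rho,\sigma\ge0$ act on a finite-dimensional space, and let $\alpha\in(0,2)$. Whenever $\alpha\ge1$, we assume $\rho\ll\sigma$. Set

$$
\Phi_\alpha(\rho\|\sigma)=\frac{\operatorname{Tr}[\rho^\alpha\sigma^{1-\alpha}]-\operatorname{Tr}[\rho]}{1-\alpha}\quad(\alpha\ne1),\qquad
\Phi_1(\rho\|\sigma)=\operatorname{Tr}[\rho(\ln\sigma-\ln\rho)].
$$

For normalized $\rho$, the **Petz-Rényi divergence** is $D_\alpha=\frac1{\alpha-1}\log\big(1+(1-\alpha)\Phi_\alpha\big)$, and the relative entropy is $D_1=-\Phi_1/\ln2$.

**Definition 2.2.** For a state $\rho_{AE}$, the **Petz-Rényi conditional entropies** are

$$
H_\alpha(A|E)=-D_\alpha(\rho_{AE}\|1_A\otimes\rho_E),\qquad
H^\uparrow_\alpha(A|E)=\sup_{\tau}-D_\alpha(\rho_{AE}\|1_A\otimes\tau),
$$

where $\tau$ ranges over normalized states on $E$.

## 3 Exact Formulas for $D_\alpha(\rho\|\sigma)$

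Throughout this section, $\rho$ and $\sigma$ are as in Definition 2.1 and act on $\mathcal H$. Proofs are collected in Section 7.

### 3.1 Approach 1

For a Hermitian $T$ that commutes with $Y$, define

$$
P=T(1-T)|Y|^2+T(Y+Y^\dagger)-1,\qquad Q=|1-TY^\dagger|^2, \tag{3}
$$

$$
P'=1+(1-T)P=T\,|1+(1-T)Y|^2,\qquad Q'=(1-T)Q. \tag{4}
$$

When $T$ is a number $t$, these polynomials give the known variational expression of [PW75, BFF24, HTB24]. The variable used in the last two works is $Z=tY-1$.

**Lemma 3.1.** For $t\in(0,1)$, let $f_t=\inf_Y\big(\operatorname{Tr}[\rho P(t,Y)]+\operatorname{Tr}[\sigma Q(t,Y)]\big)$. The infimum is attained at a matrix that depends continuously on $t$, and

$$
\Phi_\alpha(\rho\|\sigma)=\int f_t\,d\mu_{\alpha,2-\alpha}(t).
$$

Earlier work replaces this integral by a finite sum. We instead promote $t$ to an operator $T$, and force $T$ to have the correct distribution by means of one further operator.

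**Definition 3.2.** Let $\alpha,\beta>0$. An **$(\alpha,\beta)$-dilation** of $\mathcal H$ consists of an isometry $V:\mathcal H\to\mathcal K$ and bounded operators $T,J$ on $\mathcal K$ such that

$$
0\le T\le1,\qquad JT(1+J)=TJ, \tag{5}
$$

$$
(cJ-1)V=0,\qquad(\beta J^\dagger+T-1)V=0. \tag{6}
$$

**Lemma 3.3.** Every $(\alpha,\beta)$-dilation satisfies $V^\dagger T^kV=\nu_k\,1$ for all $k\ge0$. Moreover, one such dilation is given by

$$
\mathcal K=\mathcal H\otimes L^2(\mu_{\alpha,\beta}),\quad Vh=h\otimes1,\quad (Tg)(t)=tg(t),\quad (Jg)(t)=\int_0^1s^{c-1}g(st)\,ds.
$$

We call this the standard dilation.

**Theorem 3.4 (Approach 1).** In both formulas below, the infimum is over all $(\alpha,\beta)$-dilations and all bounded $Y$ on $\mathcal K$ with $[T,Y]=0$.

1. For $\alpha\in(0,2)$ and $\beta=2-\alpha$,
$$
\Phi_\alpha(\rho\|\sigma)=\inf\Big(\operatorname{Tr}[\rho V^\dagger PV]+\operatorname{Tr}[\sigma V^\dagger QV]\Big).
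$$
2. For $\alpha\in(0,1)$ and $\beta=1-\alpha$,
$$
\operatorname{Tr}[\rho^\alpha\sigma^{1-\alpha}]=\inf\Big(\operatorname{Tr}[\rho V^\dagger P'V]+\operatorname{Tr}[\sigma V^\dagger Q'V]\Big).
$$

Both infima are unchanged if only the standard dilation is allowed.

Part 1 gives Eq. (1). Part 2 has positive semi-definite polynomials, which we use in Section 5. No support condition is needed when $\alpha<1$.

**Remark 3.5.** Treating a parameter as a variable with a prescribed distribution is the "joint+marginal" idea of Lasserre [Las10], where every moment is imposed as a separate constraint. Here all moments follow from Eqs. (5) and (6). The operator $J$ is a weighted version of Hardy's averaging operator.

### 3.2 Approach 2

For rational orders, the larger space can be avoided. Write $\mathcal D_k^X(M)=\sum_{i=0}^{k-1}X^iMX^{k-1-i}$.

**Theorem 3.6 (Approach 2).** Let $\alpha=r/s\in(0,1)\cup(1,2)$ with $r,s\in\mathbb N$, and let $n=|s-r|$. Consider Hermitian operators $A,B,X,W$ on $\mathcal H$ with $X,W\ge1$ and

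$$
\mathcal D_s^X(A)=\mathcal D_r^X(W^{s-r}),\qquad
\mathcal D_s^W(B)=\begin{cases}\mathcal D_n^W(X^r)&\alpha<1,\\[2pt]-\mathcal D_n^W(W^{-n}X^rW^{-n})&\alpha>1.\end{cases} \tag{7}
$$

Then $\operatorname{Tr}[\rho^\alpha\sigma^{1-\alpha}]$ is the infimum of $\operatorname{Tr}[\rho A]+\operatorname{Tr}[\sigma B]$ if $\alpha<1$, and the supremum if $\alpha>1$.

For $\alpha>1$, the constraints become polynomial once $W^{-1}$ is added as a fifth variable. For $\alpha=1/2$, we obtain a counterpart of Alberti's formula [Alb83] for the pretty good fidelity:

$$
\operatorname{Tr}[\sqrt\rho\sqrt\sigma]=\inf\big\{\operatorname{Tr}[\rho A]+\operatorname{Tr}[\sigma B]:\ XA+AX=W,\ \ WB+BW=X,\ \ X,W\ge1\big\}.
$$

The next result explains why the two approaches take these forms. A *formula on $\mathcal H$* means an infimum or supremum of $\operatorname{Tr}[\rho\,p(Z)]+\operatorname{Tr}[\sigma\,q(Z)]$, where $p,q$ are fixed Hermitian polynomials in finitely many operators on $\mathcal H$.

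**Proposition 3.7.**

1. If $\alpha$ is irrational or $\alpha=1$, no formula on $\mathcal H$ with finitely many polynomial constraints equals $\Phi_\alpha$.
2. Let $\alpha\in(0,1)\cup(1,2)$. There is a constant $C_\alpha>0$ with the following property. Every formula on $\mathcal H$ of degree at most two in $m$ unconstrained variables differs from $\operatorname{Tr}[\rho^\alpha\sigma^{1-\alpha}]$ by at least
$$C_\alpha\, e^{-2\pi\sqrt{\alpha(2m+1)}}$$
in the supremum over scalars $0<\rho<\sigma=1$.

Part 2 applies to the formulas of [HTB24] with any choice of quadrature.

## 4 Device-Independent Entropies

### 4.1 Introduction

Let $\mathfrak A$ be the $*$-algebra generated by Alice's and Bob's mutually commuting projective measurements $\{M_{a|x}\}$ and $\{N_{b|y}\}$. A *strategy* is a representation of $\mathfrak A$ together with a unit vector $\psi$. It must satisfy given linear constraints (equalities or non-strict inequalities) on the probabilities $\langle\psi|M_{a|x}N_{b|y}|\psi\rangle$. We assume that a strategy exists.

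Eve holds the commutant $\mathfrak A'$. This is the commuting-operator model [KSLC26], and lower bounds in it also hold for tensor-product attacks.

For vectors $\xi,\eta$, define

$$
f_t(\xi\|\eta)=\inf_{Y\in\mathfrak A'}\big(\langle\xi|P(t,Y)|\xi\rangle+\langle\eta|Q(t,Y)|\eta\rangle\big),\qquad
\Phi_\alpha(\xi\|\eta)=\int f_t(\xi\|\eta)\,d\mu_{\alpha,2-\alpha}.
$$

In finite dimensions, Lemma 3.1 shows that this is $\Phi_\alpha$ of Eve's marginals. In general, it is the usual extension to von Neumann algebras [Kos86, BFF24].

Let $\{\Pi_a\}\subset\mathfrak A$ be the key-generating measurement. It may belong to Alice alone or to both parties. Put

$$
v_\alpha=\inf_{\text{strategies}}\ \sum_a\Phi_\alpha(\Pi_a\psi\|\psi).
$$

The optimal DI bound on $H_\alpha(A|E)$ is then $\frac1{1-\alpha}\log\big(1+(1-\alpha)v_\alpha\big)$. For the von Neumann entropy it is $v_1/\ln2$.

### 4.2 An Exact Program for $H_\alpha(A|E)$

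We add to a strategy bounded operators $T,J,Y_a$ that commute with $\mathfrak A$ and satisfy

$$
\begin{gathered}
0\le T\le1,\qquad [T,Y_a]=0,\qquad JT(1+J)=TJ,\\
(cJ-1)\psi=0,\qquad(\beta J^\dagger+T-1)\psi=0.
\end{gathered} \tag{8}
$$

The objective is $\langle\psi|F|\psi\rangle$, where

$$
F=\sum_a\big(\Pi_aP(T,Y_a)+Q(T,Y_a)\big)=\sum_a\Big(T(1-T)\,|Y_a\Pi_a|^2+|1-\Pi_a-TY_a^\dagger|^2\Big). \tag{9}
$$

The level-$\ell$ NPA relaxation minimizes $L(F)$ over Hermitian linear functionals $L$ on polynomials of degree at most $2\ell$. Wherever the degrees permit, it requires:

- $L(1)=1$, and the constraints on the probabilities;
- $L(urw)=0$ for all words $u,w$ and each operator relation $r=0$;
- $L(ur)=0$ for all words $u$ and each of the two relations $r\psi=0$;
- $L(p^\dagger gp)\ge0$ for all polynomials $p$ and all $g\in\{1,\,T,\,1-T,\,T(1-T)\}$.

**Theorem 4.1.** Let $\alpha\in(0,2)$ and $\beta=2-\alpha$. The infimum of $\langle\psi|F|\psi\rangle$ subject to Eq. (8) equals $v_\alpha$. The values of the relaxations increase to $v_\alpha$ as $\ell\to\infty$. This remains true if positivity is imposed only for polynomials $p$ that do not contain $J$ and are affine in a single $Y_a$ or $Y_a^\dagger$.

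The usual convergence proof for the NPA hierarchy needs a norm bound on every variable. Theorem 4.1 needs none for $Y_a$ or $J$.

**Remark 4.2.** The proof also works when $T$ is replaced by finitely many fixed nodes in $(0,1)$. Hence the corresponding relaxations of [BFF24, HTB24] converge even if all indexing words are at most linear in Eve's operators. Convergence under such a restriction was conjectured in [LVE+26, Appendix B].

### 4.3 The Optimized Entropy $H_\alpha^\uparrow(A|E)$

Two obstacles to a formula for $H_\alpha^\uparrow$ were identified in [HTB24]: terms that do not depend on the state, and a mixture of minimizations and maximizations. Both disappear if the optimization over $\tau$ is turned into an operator constraint, as was done for other divergences in [BFF21].

**Theorem 4.3.** Let $\rho_{AE}=\sum_a|a\rangle\langle a|\otimes\rho_a$ be a finite-dimensional state, and let $\alpha\in(0,1)\cup(1,2)$. Then

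$$
\frac{\alpha\,2^{\frac{1-\alpha}{\alpha}H_\alpha^\uparrow(A|E)}-1}{1-\alpha}
=\inf\Big\{\sum_a\operatorname{Tr}[\rho_aV^\dagger P(T,Y_a)V]\ :\ \sum_aV^\dagger Q(T,Y_a)V\le1\Big\},
$$

where the infimum is over $(\alpha,2-\alpha)$-dilations of $E$ and bounded $Y_a$ commuting with $T$.

The left-hand side increases with $H_\alpha^\uparrow$. To use the formula device-independently, introduce the projector $R=VV^\dagger$ as a variable commuting with $\mathfrak A$. Add the constraints $R\psi=\psi$ and $R\big(1-\sum_aQ(T,Y_a)\big)R\ge0$ to Eq. (8), and minimize $\sum_a\langle\psi|\Pi_aP(T,Y_a)|\psi\rangle$. Every NPA relaxation then gives a lower bound on $H_\alpha^\uparrow$ for all finite-dimensional attacks.

## 5 Device-Independent Advantage Distillation

### 5.1 Introduction

Consider the repetition-code protocol under collective attacks. The outputs are binary, their distribution is symmetric under flipping both bits, and the error rate is $\epsilon$. Let $\Pi_i=M_{i|0}N_{i|0}$, and let $\rho_{ii}$ be Eve's subnormalized state when both parties obtain $i$.

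The pretty good fidelity condition of [HTB24], which builds on [SLT22], states that a key can be generated if

$$
\operatorname{Tr}[\rho_{00}^{1/2}\rho_{11}^{1/2}]>\epsilon/2. \tag{10}
$$

Since $\rho_{00}\ll\rho_{11}$ may fail, we use part 2 of Theorem 3.4.

### 5.2 An Exact Program for the Pretty Good Fidelity

For $\alpha\in(0,1)$, define

$$
w_\alpha=\inf_{\text{strategies}}\Big(\|\Pi_0\psi\|^2+(1-\alpha)\,\Phi_\alpha(\Pi_0\psi\|\Pi_1\psi)\Big).
$$

This is the DI minimum of $\operatorname{Tr}[\rho_{00}^\alpha\rho_{11}^{1-\alpha}]$. We need only one variable $Y$, and the objective is

$$
F'=T\,\big|(1+(1-T)Y)\Pi_0\big|^2+(1-T)\,\big|(1-TY^\dagger)\Pi_1\big|^2. \tag{11}
$$

**Theorem 5.1.** Let $\alpha\in(0,1)$ and $\beta=1-\alpha$. All conclusions of Theorem 4.1 hold with $F'$ and $w_\alpha$ in place of $F$ and $v_\alpha$.

Thus, in any Bell scenario, whenever $w_{1/2}>\epsilon/2$, a finite level of the hierarchy certifies Eq. (10). The hierarchy therefore reaches every noise level that this criterion permits in the commuting-operator model.

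## 6 Discussion

Approach 1 covers all orders and comes with a convergent hierarchy. Approach 2 stays on the original Hilbert space, and by Proposition 3.7 it covers every order for which that is possible.

Our results concern exactness and convergence. We have not implemented the relaxations, and we do not claim better key rates or noise tolerances at a given program size.

Quadrature bounds in fact reappear as truncations of our certificates. Suppose that the polynomial $K(t)$ in Eq. (15) below has degree less than $m$. Then the integrand has degree at most $2m-1$, so the integral equals its $m$-point Gauss-Jacobi sum. It would be interesting to know whether words containing $J^\dagger$ give stronger bounds at low levels.

We have not proved convergence of the relaxations for Theorems 3.6 and 4.3. It also remains open whether an exact formula with unconstrained variables exists for rational $\alpha$. By Proposition 3.7, it would need degree greater than two.

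## 7 Appendix

### 7.1 Proofs

**Proof of Lemma 3.1.** Let $\rho=\sum_kq_k|e_k\rangle\langle e_k|$ and $\sigma=\sum_jp_j|d_j\rangle\langle d_j|$ be spectral decompositions. Put $\gamma_{jk}=\langle d_j|e_k\rangle$ and $y_{jk}=\langle d_j|Y|e_k\rangle$. Dropping the indices, the objective is the sum over $j,k$ of

$$
t\big(tp+(1-t)q\big)|y|^2-2t(p-q)\operatorname{Re}(\bar\gamma y)+(p-q)|\gamma|^2.
$$

If $p=q=0$, this vanishes and we take $y=0$. Otherwise it is minimized at $y=\gamma(p-q)/(tp+(1-t)q)$. Hence

$$
f_t=\sum_{j,k:\,q_k>0}\frac{q_k(p_j-q_k)}{tp_j+(1-t)q_k}\,|\gamma_{jk}|^2.
$$

For $x>0$, the standard integral representation of powers [FF23, HTB24] reads

$$
\int\frac{x-1}{tx+1-t}\,d\mu_{\alpha,2-\alpha}=\frac{x^{1-\alpha}-1}{1-\alpha},
$$

with $\ln x$ on the right when $\alpha=1$. For $\alpha<1$ it extends to $x=0$ by monotone convergence. Apply it with $x=p_j/q_k$. For $\alpha\ge1$, terms with $p_j=0$ and $q_k>0$ vanish because $\rho\ll\sigma$. ∎

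**Proof of Lemma 3.3.** We first show that

$$
JT^kV=\frac{T^kV}{k+c}. \tag{12}
$$

For $k=0$ this is the first relation in Eq. (6). If it holds for $k$, multiply $JT(1+J)=TJ$ on the right by $T^kV$. This gives

$$
\Big(1+\frac1{k+c}\Big)JT^{k+1}V=\frac{T^{k+1}V}{k+c},
$$

which is Eq. (12) for $k+1$.

The adjoint of the second relation in Eq. (6) is $V^\dagger T=V^\dagger(1-\beta J)$. Multiplying it on the right by $T^kV$ gives

$$
V^\dagger T^{k+1}V=\Big(1-\frac\beta{k+c}\Big)V^\dagger T^kV.
$$

By Eq. (2), $V^\dagger T^kV=\nu_k\,1$.

For the standard dilation, write $\mu=\mu_{\alpha,\beta}$. We have $Jt^k=t^k/(k+c)$. So $JT(1+J)=TJ$ holds on polynomials, and $cJ1=1$. By Eq. (2), every polynomial $g$ satisfies

$$
\beta\int Jg\,d\mu=\int(1-t)g\,d\mu. \tag{13}
$$

The Cauchy-Schwarz inequality gives $|Jg|^2\le c^{-1}J(|g|^2)$ pointwise. Applying Eq. (13) to $|g|^2$ yields $\|Jg\|^2\le\|g\|^2/(\beta c)$. Thus $J$ extends to a bounded operator on $L^2(\mu)$, and the relations extend by continuity. Finally, Eq. (13) states that $\beta J^\dagger1=1-t$. ∎

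**Proof of Theorem 3.4.** Fix a dilation and an operator $Y$, and write $\mu=\mu_{\alpha,\beta}$. By Lemma 3.3, the map $h\otimes g\mapsto g(T)Vh$, defined for polynomials $g$, extends to an isometry $U:\mathcal H\otimes L^2(\mu)\to\mathcal K$. It satisfies $TU=U\hat t$, where $\hat t$ is multiplication by $t$.

Therefore $\hat Y=U^\dagger YU$ commutes with $\hat t$, so it is multiplication by a bounded matrix-valued function $\hat Y(t)$. Since $UU^\dagger\le1$, every polynomial $g\ge0$ on $[0,1]$ satisfies

$$
U^\dagger g(T)Y^\dagger YU\ge g(\hat t)\hat Y^\dagger\hat Y,\qquad U^\dagger g(T)YY^\dagger U\ge g(\hat t)\hat Y\hat Y^\dagger.
$$

Terms that are at most linear in $Y$ compress exactly. In each of $P,Q,P',Q'$, the quadratic term has a non-negative weight. Hence

$$
V^\dagger P(T,Y)V\ge\int P(t,\hat Y(t))\,d\mu,
$$

and likewise for $Q$, $P'$ and $Q'$.

By Lemma 3.1, the objective in part 1 is at least $\int f_t\,d\mu_{\alpha,2-\alpha}=\Phi_\alpha$. In part 2, it is at least

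$$
\int\big(\operatorname{Tr}[\rho]+(1-t)f_t\big)\,d\mu_{\alpha,1-\alpha}=\operatorname{Tr}[\rho]+(1-\alpha)\Phi_\alpha=\operatorname{Tr}[\rho^\alpha\sigma^{1-\alpha}].
$$

Here we used $(1-t)\,d\mu_{\alpha,1-\alpha}=(1-\alpha)\,d\mu_{\alpha,2-\alpha}$.

Conversely, take the standard dilation. Let $Y(t)$ be the minimizer from Lemma 3.1 on $[1/N,1-1/N]$, and zero elsewhere. This defines a bounded operator commuting with $T$. The integrand is bounded at $Y=0$, and $f_t$ is $\mu_{\alpha,2-\alpha}$-integrable. So the objective tends to the lower bound as $N\to\infty$. ∎

**Proof of Theorem 3.6.** Let $G(\rho,\sigma)=\operatorname{Tr}[\rho^\alpha\sigma^{1-\alpha}]$. On positive definite pairs, $G$ is smooth and homogeneous of degree one. It is jointly concave for $\alpha<1$ [Lie73] and jointly convex for $\alpha\in(1,2)$ [And79].

The derivative of $X\mapsto X^k$ is $\mathcal D_k^X$. This map is self-adjoint for the trace inner product, and invertible when $X>0$. The derivative of $W\mapsto W^{-n}$ is $M\mapsto-W^{-n}\mathcal D_n^W(M)W^{-n}$.

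Apply the chain rule to $G(X^s,W^s)=\operatorname{Tr}[X^rW^{s-r}]$. It shows that Eq. (7) holds exactly when $(A,B)$ is the gradient of $G$ at $(X^s,W^s)$. By homogeneity, $\operatorname{Tr}[\rho A]+\operatorname{Tr}[\sigma B]$ is then the tangent plane of $G$ at that point. It lies above $G$ for $\alpha<1$ and below $G$ for $\alpha>1$.

Now put $\gamma(\delta)=G(\rho+\delta1,\sigma+\delta1)$. Expanding in eigenvectors shows that $\gamma(\delta)\to G(\rho,\sigma)$ as $\delta\to0$, where $\rho\ll\sigma$ is used if $\alpha>1$. The tangent inequality therefore extends to singular $\rho,\sigma$.

Finally, choose $X^s=1+\rho/\delta$ and $W^s=1+\sigma/\delta$. The gradient is invariant under scaling, so the objective equals $\gamma(\delta)-\delta\gamma'(\delta)$. By concavity or convexity, $\delta\gamma'(\delta)$ lies between $\gamma(2\delta)-\gamma(\delta)$ and $2\big(\gamma(\delta)-\gamma(\delta/2)\big)$. Both tend to zero. ∎

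**Proof of Proposition 3.7.** Take $\dim\mathcal H=1$, $\rho=x$ and $\sigma=1$.

For part 1, the Tarski-Seidenberg theorem shows that the value of the formula is a semialgebraic function of $x$. Such a function satisfies a nonzero polynomial equation. Neither $x\ln x$ nor $x^\alpha$ with irrational $\alpha$ does.

For part 2, the value has the form

$$
\pm\inf_{z\in\mathbb R^{2m}}\big(z^{\mathsf T}M(x)z+2b(x)^{\mathsf T}z+\kappa(x)\big),
$$

with $M,b,\kappa$ affine in $x$. We may assume it is finite on $(0,1)$. Then $M(x)\ge0$ and $b(x)\perp\ker M(x)$ on this interval.

The kernel of a proper convex combination of positive semi-definite matrices is the intersection of their kernels. Hence $\ker M(x)$ does not depend on $x$. On its orthogonal complement, the infimum equals $\kappa-b^{\mathsf T}M^{-1}b$. This is a rational function whose numerator and denominator have degree at most $2m+1$.

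Let $E_N$ be the least uniform error in approximating $x^\alpha$ on $[0,1]$ by such functions of degree at most $N$. Stahl [Sta03] proved that

$$
\lim_{N\to\infty}e^{2\pi\sqrt{\alpha N}}E_N=4^{1+\alpha}|\sin\pi\alpha|.
$$

This limit is positive, as is every $E_N$, which proves the claim. ∎

**Proof of Theorem 4.3.** Let

$$
\Psi=\sup_{\tau>0}\Big(\sum_a\Phi_\alpha(\rho_a\|\tau)-\operatorname{Tr}[\tau]\Big).
$$

Write $\tau$ as $s$ times a normalized state, and optimize over that state first. This gives

$$
\Psi=\sup_{s>0}\Big(\frac{s^{1-\alpha}\,2^{(1-\alpha)H_\alpha^\uparrow}-1}{1-\alpha}-s\Big).
$$

The maximum is at $s=2^{\frac{1-\alpha}\alpha H_\alpha^\uparrow}$ and equals $(\alpha s-1)/(1-\alpha)$. So $\Psi$ is the left-hand side of the theorem.

At any feasible point, $\sum_a\operatorname{Tr}[\tau V^\dagger Q(T,Y_a)V]\le\operatorname{Tr}[\tau]$. By Theorem 3.4, the objective is therefore at least $\Psi$.

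For the converse, use the standard dilation. The problem is convex in the bounded functions $Y_a(t)$, and its constraint takes values in a finite-dimensional space. It is strictly feasible: if $Y_a(t)=1/t$ for $t\ge1/N$ and $Y_a(t)=0$ otherwise, then $V^\dagger Q(T,Y_a)V\to0$ as $N\to\infty$.

By Lagrange duality, there is $\tau\ge0$ such that the optimal value equals

$$
\inf_{\{Y_a\}}\sum_a\Big(\operatorname{Tr}[\rho_aV^\dagger P(T,Y_a)V]+\operatorname{Tr}[\tau V^\dagger Q(T,Y_a)V]\Big)-\operatorname{Tr}[\tau].
$$

Since $Q\ge0$, replacing $\tau$ by $\tau+\delta1$ inside the sum can only increase this expression. Theorem 3.4 then bounds it by $\Psi+\delta\dim E$. Let $\delta\to0$. ∎

### 7.2 Proofs of Theorem 4.1 and Theorem 5.1

We first trade Eve's operators for operators of Alice and Bob. The argument is the standard commutant construction from modular theory.

**Lemma 7.1.** Fix a strategy, vectors $\xi,\eta$, and $t\in(0,1)$. Then

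$$
\|\xi\|^2+(1-t)f_t(\xi\|\eta)=\sup_{K\in\mathfrak A}\Big(2\operatorname{Re}\langle K\eta,\xi\rangle-t\|K\eta\|^2-(1-t)\|K^\dagger\xi\|^2\Big).
$$

*Proof.* Let $\mathcal M=\mathfrak A''$. By Kaplansky's density theorem, we may let $K$ range over $\mathcal M$. By Eq. (4), the left-hand side equals

$$
\inf_{Y\in\mathcal M'}\ t\|(1+(1-t)Y)\xi\|^2+(1-t)\|(1-tY^\dagger)\eta\|^2.
$$

Substitute $Z=t(1+(1-t)Y)$, so that $1-Z=(1-t)(1-tY)$. Rename $\xi/\sqrt t$, $\eta/\sqrt{1-t}$ and $\sqrt{t(1-t)}\,K$ as $\xi$, $\eta$ and $K$. The claim becomes

$$
\inf_{Z\in\mathcal M'}\|Z\xi\|^2+\|(1-Z^\dagger)\eta\|^2=\sup_{K\in\mathcal M}2\operatorname{Re}\langle K\eta,\xi\rangle-\|K\eta\|^2-\|K^\dagger\xi\|^2. \tag{14}
$$

The difference of the two objectives is $\|Z\xi-K\eta\|^2+\|(1-Z^\dagger)\eta-K^\dagger\xi\|^2$. This proves "$\ge$".

For "$\le$", let $(u,w)$ be the real-orthogonal projection of $(\xi,0)$ onto the closure of $\{(K\eta,K^\dagger\xi):K\in\mathcal M\}$. The right-hand side of Eq. (14) equals $\|u\|^2+\|w\|^2$. Orthogonality, applied to both $K$ and $iK$, gives

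$$
\langle K\eta,\xi-u\rangle=\langle w,K^\dagger\xi\rangle\qquad\text{for all }K\in\mathcal M.
$$

Let $E\in\mathcal M'$ project onto $\overline{\mathcal M\eta}$. Note that $E\xi-u\in\overline{\mathcal M\eta}$ and $w\in\overline{\mathcal M\xi}$. For $\zeta\perp\mathcal M\xi$ and $\zeta'\perp\mathcal M\eta$, set

$$
G(K\xi+\zeta)=K(E\xi-u),\qquad G'(K\eta+\zeta')=Kw.
$$

The orthogonality relation gives

$$
\langle K_1\eta+\zeta',K_2(E\xi-u)\rangle=\langle K_2^\dagger K_1\eta,\xi-u\rangle=\langle K_1w,K_2\xi+\zeta\rangle.
$$

Both domains are dense. So $G$ and $G'$ are well defined, $G'\subseteq G^\dagger$, and $G$ is closable. The closure $\bar G$ commutes with the unitaries of $\mathcal M$, so it is affiliated with $\mathcal M'$.

Let $E_N$ be the spectral projection of $|\bar G|$ for $[0,N]$, and put $Z_N=E-\bar GE_N\in\mathcal M'$. Then $Z_N\xi\to u$ and $(1-Z_N^\dagger)\eta=E_Nw\to w$. This proves "$\le$". ∎

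We now prove the two theorems together. Write $\mu=\mu_{\alpha,\beta}$. For a fixed strategy, let $\Omega$ be the quantity whose infimum defines $v_\alpha$ or $w_\alpha$, respectively.

**Step 1: Sums of squares.** Let $K$ be a polynomial in $T$ with coefficients in $\mathfrak A$. Write $F_a$ for the $a$-th term of Eq. (9), and drop the index on $\Pi$ and $Y$. Expanding the squares gives

$$
F_a=T(1-T)\,|Y\Pi-K|^2+\big|1-\Pi-TY^\dagger-(1-T)K^\dagger\Pi\big|^2+\Lambda(K),
$$

$$
F'=T\,\big|(1+(1-T)Y)\Pi_0-K\Pi_1\big|^2+(1-T)\,\big|(1-TY^\dagger)\Pi_1-K^\dagger\Pi_0\big|^2+\Lambda'(K).
$$

The remainders do not contain $Y$:

$$
\Lambda(K)=(1-T)\Big(\Pi K(1-\Pi)+(1-\Pi)K^\dagger\Pi-T|K|^2-(1-T)|K^\dagger\Pi|^2\Big),
$$

$$
\Lambda'(K)=\Pi_0K\Pi_1+\Pi_1K^\dagger\Pi_0-T|K\Pi_1|^2-(1-T)|K^\dagger\Pi_0|^2.
$$

Now fix a strategy and replace $T$ by a number $t\in(0,1)$. Lemma 7.1 with $\xi=\Pi_0\psi$ and $\eta=\Pi_1\psi$ states that

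$$
\inf_{Y\in\mathfrak A'}\langle F'\rangle=\sup_{K\in\mathfrak A}\langle\Lambda'(K)\rangle.
$$

Next apply Lemma 7.1 with $\xi=\Pi\psi$ and $\eta=\psi$, and substitute $\Pi+(1-t)K$ for $K$. Subtracting $\|\xi\|^2$ and dividing by $1-t$ gives

$$
\inf_{Y\in\mathfrak A'}\langle F_a\rangle=f_t(\Pi\psi\|\psi)=\sup_{K\in\mathfrak A}\langle\Lambda(K)\rangle.
$$

In both cases, integrating the common value against $\mu$, and summing over $a$ where relevant, gives $\Omega$.

**Step 2: Approximately optimal operators.** Fix $\delta>0$, and consider one term. For fixed $Y$ and $K$, the gap $\langle F_a-\Lambda(K)\rangle$ or $\langle F'-\Lambda'(K)\rangle$ is continuous in $t$. Its infimum over $Y,K$ is zero for each $t\in(0,1)$. At $Y=K=0$ it is at most one.

Choose a compact interval in $(0,1)$ of measure at least $1-\delta$. By compactness, there are step functions $Y(t)\in\mathfrak A'$ and $K(t)\in\mathfrak A$ whose gap is at most $\delta$ on this interval. Set both to zero outside it. The integrated gap is then at most $2\delta$. This has two consequences.

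First, the functions $Y(t)$ define bounded operators on the standard dilation, whose construction is valid for any $\mathcal H$. Together with $\psi\otimes1$, they satisfy Eq. (8), and their objective is arbitrarily close to $\Omega$. So the value of the program is at most $v_\alpha$, respectively $w_\alpha$.

Second, we may approximate the finitely many indicator functions in $K(t)$ by polynomials in $L^2(\mu)$. The integrals below depend continuously on these functions. So for every $\delta'>0$, there are polynomials $K_a(t)$, respectively $K(t)$, with

$$
\sum_a\int\langle\Lambda(K_a(t))\rangle\,d\mu\ge\Omega-\delta',\qquad\text{respectively}\qquad
\int\langle\Lambda'(K(t))\rangle\,d\mu\ge\Omega-\delta'. \tag{15}
$$

**Step 3: The relaxations reproduce the moments.** Fix $k$ and a word $u$. For large enough $\ell$, every feasible $L$ satisfies

$$
L(uJT^k)=\frac{L(uT^k)}{k+c}.
$$

This follows by the induction used for Eq. (12), with the hypothesis applied to the words $uJT$ and $uT$.

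Let $w$ be a word in $\mathfrak A$. Since $L$ is Hermitian, the last relation in Eq. (8) gives $L\big((\beta J+T-1)wT^k\big)=0$. As $J$ and $T$ commute with $w$, Eq. (2) now yields

$$
L(wT^k)=\nu_kL(w) \tag{16}
$$

for all sufficiently large $\ell$.

**Step 4: Convergence.** The values of the relaxations are non-negative, non-decreasing in $\ell$, and at most the value of the program. Choose feasible functionals $L_\ell$ that are within $1/\ell$ of optimal.

The generators of $\mathfrak A$ are projectors, so $|L_\ell(w)|\le1$ for each word $w$ in $\mathfrak A$ once $\ell$ is large. A subsequence therefore converges on $\mathfrak A$ to a state that satisfies the constraints on the probabilities. Its GNS representation is a strategy.

Apply Step 2 to this strategy. For large $\ell$, Step 1 gives $L_\ell(F)\ge\sum_aL_\ell(\Lambda(K_a))$, respectively $L_\ell(F')\ge L_\ell(\Lambda'(K))$. By Eq. (16), the right-hand side converges along the subsequence to the corresponding integral in Eq. (15).

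The limit of the relaxations is thus at least $\Omega-\delta'$ for every $\delta'>0$. It is therefore at least $v_\alpha$, respectively $w_\alpha$. Together with Step 2, this shows that the limit, the value of the program and the DI minimum coincide.

Positivity was used only for polynomials in $\mathfrak A$ and for the squares in Step 1. These contain no $J$ and are affine in a single $Y$ or $Y^\dagger$, which proves the last assertion of Theorem 4.1. For fixed nodes, the same argument applies with the integral replaced by a finite sum and with Step 3 omitted. This proves Remark 4.2. ∎

## References

- [Alb83] P. M. Alberti. A note on the transition probability over C\*-algebras. *Lett. Math. Phys.* 7, 25 (1983).
- [And79] T. Ando. Concavity of certain maps on positive definite matrices and applications to Hadamard products. *Linear Algebra Appl.* 26, 203 (1979).
- [BFF21] P. Brown, H. Fawzi, O. Fawzi. Computing conditional entropies for quantum correlations. *Nat. Commun.* 12, 575 (2021).
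- [BFF24] P. Brown, H. Fawzi, O. Fawzi. Device-independent lower bounds on the conditional von Neumann entropy. *Quantum* 8, 1445 (2024).
- [FF23] O. Faust, H. Fawzi. Rational approximations of operator monotone and operator convex functions. arXiv:2305.12405.
- [FS17] H. Fawzi, J. Saunderson. Lieb's concavity theorem, matrix geometric means, and semidefinite optimization. *Linear Algebra Appl.* 513, 240 (2017).
- [HPTB25] T. A. Hahn, A. Philip, E. Y.-Z. Tan, P. Brown. Analytic Rényi entropy bounds for device-independent cryptography. Preprint (2025).
- [HTB24] T. A. Hahn, E. Y.-Z. Tan, P. Brown. Bounds on Petz-Rényi divergences and their applications for device-independent cryptography. arXiv:2408.12313.
- [Kos86] H. Kosaki. Relative entropy of states: a variational expression. *J. Operator Theory* 16, 335 (1986).
- [KS24] G. Koßmann, R. Schwonnek. Reliable entropy estimation from observed statistics for device-independent quantum cryptography. arXiv:2411.04858.
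- [KSLC26] G. Koßmann, R. Schwonnek, P.-C. Liu, H.-C. Cheng. Device-independent quantum key distribution in the commuting operator framework. arXiv:2607.03579.
- [Las10] J. B. Lasserre. A "joint+marginal" approach to parametric polynomial optimization. *SIAM J. Optim.* 20, 1995 (2010).
- [Lie73] E. H. Lieb. Convex trace functions and the Wigner-Yanase-Dyson conjecture. *Adv. Math.* 11, 267 (1973).
- [LVE+26] C. Lanore, X. Valcarce, J. Etesse, A. Martin, J.-D. Bancal. Towards device-independent quantum key distribution with photonic devices. arXiv:2601.14373.
- [PNA10] S. Pironio, M. Navascués, A. Acín. Convergent relaxations of polynomial optimization problems with noncommuting variables. *SIAM J. Optim.* 20, 2157 (2010).
- [PW75] W. Pusz, S. L. Woronowicz. Functional calculus for sesquilinear forms and the purification map. *Rep. Math. Phys.* 8, 159 (1975).
- [SLT22] M. Stasiuk, N. Lütkenhaus, E. Y.-Z. Tan. The quantum Chernoff divergence in advantage distillation for QKD and DIQKD. Preprint (2022).
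- [Sta03] H. R. Stahl. Best uniform rational approximation of $x^\alpha$ on $[0,1]$. *Acta Math.* 190, 241 (2003).
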